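\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Chores with Restricted Additive Costs:\\
EFX, MMS, and Efficiency from One Swap per Agent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a set of chores must be shared, and that each chore $e$ is free for some (possibly none) of the agents and costs the same amount $c(e)$ to the rest.
Lin, Wu and Zhou proved that such an instance has an allocation that is EFX, is MMS, and has at most twice the minimum social cost, and that the factor $2$ cannot be improved.
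We give a shorter, self-contained proof.
Starting from a sorted partition of the chores that are free for nobody, each agent makes at most one swap and then collects her remaining free chores.
All three guarantees can be read off from the effect of a single swap.
The argument also gives an additive bound on the social cost.
\end{abstract}

\section{Introduction}

In the fair allocation of chores, $n$ agents share a set $M$ of indivisible tasks and may disagree about what each task costs.
We would like the outcome to be fair to each agent and cheap for the group.

\paragraph{EFX Allocations for Chores.}
Envy-freeness up to any item (EFX)~\cite{CKMPSW19} asks that an agent envy nobody once any one of her chores is removed.
It can be achieved for binary costs~\cite{TWYZ25} and when there are at most $2n$ chores~\cite{KMS25}, but He and Tao~\cite{HT26} showed that it cannot always be achieved for additive costs.

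\paragraph{MMS Allocations for Chores.}
The maximin share (MMS)~\cite{Budish11} is what an agent would pay if she cut the chores into $n$ bundles as well as she could and then took the worst one.
For additive costs, it may be impossible to keep all agents within their shares~\cite{ARSW17}.

\paragraph{Restricted Additive Functions.}
Costs are \emph{restricted} if each agent pays either $0$ or $c(e)$ for chore $e$.
In this case, Lin, Wu and Zhou~\cite{LWZ26} showed that EFX and MMS can be achieved together while losing only a factor of $2$ in social cost.
Our purpose is to simplify the proof of their theorem.

\subsection{Discussion on Existing Algorithms}

The algorithm of~\cite{LWZ26} has three phases.
The first partitions the chores that are free for nobody into $n$ bundles, which are left without owners.
In the second, each agent puts her remaining free chores into the bundle she finds cheapest, and the bundle is labelled with her name.
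The third matches agents to bundles using the final labels.
Fairness is checked separately for labelled and unlabelled bundles.
Efficiency needs a further argument: the agents are split into three classes according to how often their bundles were modified, a double count compares the sizes of two classes, and the cost of one is charged to the other.

Akrami et al.~\cite{AACMS26} gave a polynomial-time replacement for the first phase, achieving EFX and $(1+\epsilon)$-MMS, and kept the later phases.
We know of no other proof of the theorem.

\subsection{Our Results}

We prove the result of~\cite{LWZ26} in full.

\medskip
\noindent
{\bf Main Result} (Theorems~\ref{thm:fair} and~\ref{thm:eff}){\bf .}
{\em For every restricted instance, one can compute an allocation that is \emph{EFX} and \emph{MMS} and whose social cost is at most twice the minimum. No factor below $2$ is possible, even if only \emph{EFX} is required.}

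\medskip

The idea is to sort the initial bundles so that $c(B_1)\le\dots\le c(B_n)$, and to give $B_i$ to agent $i$ from the start.
In round $i$, agent $i$ trades $B_i$ for her favorite bundle and adds her free chores to it.
Because of the sorting, she never needs to trade with a later agent.
She becomes envy-free, and the only agent who can be hurt is her trading partner, who receives $B_i$.
This bundle is fair for anyone, which gives EFX and MMS.
The damage is at most $c(B_i)$, and these amounts sum to the minimum social cost, which gives the factor $2$.
The labels, the matching phase, the three classes and the double count are no longer needed.

\subsection{Other Related Works}

We take from~\cite{LWZ26} the split into two kinds of chores and the rule of adding free chores to a favorite bundle.
From a given initial partition, we build bundles that their second phase could also build.
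Choosing that partition lexicographically follows Plaut and Roughgarden~\cite{PR20}, and a remark in~\cite{LWZ26} mentions this option.

Our trade is a form of the \emph{chore swap} of Garg, Murhekar and Qin~\cite{GMQ25}, with a bundle in place of a single chore.
Ordering swaps so that later agents are undisturbed is part of the framework of Garg and Murhekar~\cite{GM25}, and Qin et al.~\cite{QFLLC26} swap whole base bundles to obtain approximate EFX.
What we add is the observation that, from a sorted start, such swaps give EFX, MMS and the tight bound on social cost all at once.

\section{Preliminary}

Let $N=\{1,\dots,n\}$ be the agents and $M$ a finite set of chores.
In a \emph{restricted instance}, there is a non-negative additive function $c$ on $M$, and each agent $i$ has an additive cost function $c_i$ with $c_i(e)\in\{0,c(e)\}$ for all $e\in M$.
All partitions have $n$ parts, called bundles, which may be empty.
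An \emph{allocation} $\bX=(X_1,\dots,X_n)$ is a partition of $M$ in which agent $i$ holds $X_i$.
We abbreviate $X\setminus\{e\}$ to $X-e$.

\begin{definition}[EF and EFX]
Agent $i$ is \emph{envy-free} if $c_i(X_i)\le c_i(X_j)$ for all $j\in N$.
The allocation is \emph{EFX} if $c_i(X_i-e)\le c_i(X_j)$ for all $i,j\in N$ and all $e\in X_i$, including those with $c_i(e)=0$.
\end{definition}

\begin{definition}[MMS]
Let $\MMS_i$ be the minimum of $\max_k c_i(P_k)$ over all partitions $(P_1,\dots,P_n)$ of $M$.
The allocation is \emph{MMS} if $c_i(X_i)\le\MMS_i$ for all $i\in N$.
\end{definition}

\begin{definition}[Social Cost]
We write $sc(\bX)=\sum_{i\in N}c_i(X_i)$, and $\OPT$ for its minimum over all allocations.
\end{definition}

Let $M^+$ be the set of chores that have positive cost for every agent.
Put each other chore $e$ into a set $Z_i$, where $i$ is the first agent with $c_i(e)=0$.
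Then $M$ is the disjoint union of $M^+,Z_1,\dots,Z_n$.
Every $c_i$ agrees with $c$ on $M^+$, and $c_i(Z_i)=0$.
Hence $\OPT=c(M^+)$.

\section{EFX and MMS Allocations}

This section proves the fairness part of the main result.

\begin{theorem}\label{thm:fair}
On every restricted instance, Algorithm~\ref{alg:swap} returns an allocation that is \emph{EFX} and \emph{MMS}.
\end{theorem}

\subsection{Description of the Algorithm}

The \emph{profile} of a partition of $M^+$ is the list of its bundle costs under $c$, from largest to smallest.
Phase~1 searches the finitely many partitions for the lexicographically smallest profile.
Phase~2 has one round for each agent.
Ties are broken arbitrarily.

\begin{algorithm}[htb]
\caption{One Swap per Agent}\label{alg:swap}
\KwIn{A restricted instance}
\tcp{Phase 1: a sorted partition of $M^+$}
Choose a partition $(B_1,\dots,B_n)$ of $M^+$ with lexicographically smallest profile, indexed so that $c(B_1)\le\dots\le c(B_n)$\;
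$X_i\gets B_i$ for all $i\in N$\;
\tcp{Phase 2: swap and collect}
\For{$i=1,\dots,n$}{
Choose $j\in\{1,\dots,i\}$ minimizing $c_i(X_j)$\;
Swap $X_i$ and $X_j$ (nothing happens if $j=i$)\;
$X_i\gets X_i\cup Z_i$\;
}
\KwOut{The allocation $\bX$}
\end{algorithm}

\subsection{Fairness Guarantee}

We use one lemma for each phase.

\begin{lemma}\label{lem:start}
The partition chosen in Phase~1 satisfies
\begin{itemize}
\item[(a)] $c(B_n)\le\MMS_i$ for every agent $i$;
\item[(b)] $c(B_k-e)\le c(B_1)$ for every $k$ and every $e\in B_k$.
\end{itemize}
\end{lemma}
\begin{proof}
A partition attaining $\MMS_i$ restricts to a partition of $M^+$ whose bundles cost at most $\MMS_i$.
Our partition minimizes the largest cost, so (a) holds.
If $c(B_k-e)>c(B_1)$, move $e$ from $B_k$ to $B_1$.
By this inequality and $c(e)>0$, both new bundles are strictly cheaper than the old $B_k$.
The profile therefore decreases, a contradiction.
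\end{proof}

\begin{lemma}\label{lem:round}
In round $i$ of Phase~2,
\begin{itemize}
\item[(i)] agent $i$ ends up envy-free, and her cost does not increase;
\item[(ii)] at most one other agent changes her bundle, and that agent receives $B_i$;
\item[(iii)] every bundle after the round contains a bundle from before the round.
\end{itemize}
\end{lemma}
\begin{proof}
Earlier rounds involve only agents $1,\dots,i-1$, so round $i$ starts with $X_k=B_k$ for all $k\ge i$.
This gives (ii).
Since $c(B_i)\le c(B_k)$ for $k>i$, the bundle that agent $i$ chooses is cheapest for her among all $n$ bundles.
Adding $Z_i$ costs her nothing, so (i) follows.
Finally, the round only permutes the bundles and enlarges one of them, which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fair}]
The algorithm hands out $M^+$ and every $Z_i$, so it returns an allocation.

By (iii), an envy-free agent stays envy-free while she keeps her bundle.
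So by (i), (ii) and induction, after every round
\begin{center}
\emph{each agent is envy-free or holds one of the original bundles $B_1,\dots,B_n$.}
\end{center}
An envy-free agent satisfies the EFX condition.
So does the holder of an original bundle, by (b): every bundle contains an original one by (iii), and thus costs her at least $c(B_1)$.

Every agent starts with cost at most $c(B_n)$.
By (i) and (ii), a cost that rises in round $i$ becomes $c(B_i)\le c(B_n)$.
Hence the allocation is MMS by (a).
\end{proof}

\section{Efficiency Guarantee}

The bound on the social cost comes from the same description of a round.

\begin{theorem}\label{thm:eff}
The output of Algorithm~\ref{alg:swap} satisfies $sc(\bX)\le 2\cdot\OPT$.
For every $n\ge2$ and $\alpha<2$, there is a restricted instance with $n$ agents in which every \emph{EFX} allocation has social cost greater than $\alpha\cdot\OPT$.
\end{theorem}
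\begin{proof}
The total cost after Phase~1 is $c(M^+)$.
By Lemma~\ref{lem:round}(i) and (ii), round $i$ raises it by at most $c(B_i)$.
Therefore
\[
sc(\bX)\le c(M^+)+\sum_{i=1}^n c(B_i)=2\cdot\OPT.
\]

For the lower bound, we extend the two-agent example of~\cite{LWZ26,TWYZ25}.
Take a chore $g$ that costs $1+\epsilon$ to everyone, where $\epsilon>0$, and chores $f_1,\dots,f_n$, where $f_i$ is free for agent $i$ and costs $1$ to the others.
Then $\OPT=1+\epsilon$.
Consider an EFX allocation, and let agent $i$ hold $g$.
If she also held $f_i$, the other $n-1$ agents would share at most $n-1$ chores, so one of their bundles would cost her at most $1<c_i(X_i-f_i)$, contrary to EFX.
Thus another agent pays for $f_i$, and the social cost is at least $2+\epsilon$.
For small $\epsilon$, this exceeds $\alpha(1+\epsilon)$.
\end{proof}

This completes the proof of the main result.
Keeping track of what the trading partner paid before the swap gives a sharper bound.

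\begin{corollary}\label{cor:additive}
Let $c_{\max}$ be the largest cost of a chore in $M^+$, or $0$ if $M^+$ is empty. Then
\[
sc(\bX)\le 2\cdot\OPT-n\cdot c(B_1)\le\OPT+(n-1)\cdot c_{\max}.
\]
\end{corollary}
\begin{proof}
Every agent pays at least $c(B_1)$ at all times, so round $i$ raises the total cost by at most $c(B_i)-c(B_1)$.
This is $0$ for $i=1$, and at most $c_{\max}$ for every $i$ by Lemma~\ref{lem:start}(b).
Sum over $i$.
\end{proof}

\paragraph{Remark.}
As in~\cite{LWZ26}, only Phase~1 fails to run in polynomial time, and finding an MMS allocation is NP-hard already for identical costs.
Our proofs show that Phase~2 turns \emph{any} sorted partition satisfying (b) into an EFX allocation with social cost at most $2\cdot\OPT$ in which nobody pays more than $c(B_n)$.
For example, place the chores of $M^+$ in decreasing order of cost, each into a currently cheapest bundle.
Then (b) holds, because the last chore placed in a bundle is its cheapest.
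By Graham's bound~\cite{Graham69}, $c(B_n)$ is at most $4/3$ times its minimum over all partitions of $M^+$.
This recovers the polynomial-time result of~\cite{LWZ26}, in which each agent $i$ pays at most $\frac43\cdot\MMS_i$.

\section{Conclusion and Open Problems}

Assigning the initial bundles in sorted order reduces the theorem of Lin, Wu and Zhou to a lexicographic choice and the analysis of one swap.
The proof never uses what a chore in $Z_i$ costs to agents other than $i$.
It therefore applies to all non-negative additive costs in which each chore is either free for someone or equally costly for everyone.
It would be interesting to know whether a similar accounting controls the social cost when the agents agree only on the ranking of the chores in $M^+$.

\end{document}
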